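\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\rlat}{\mathcal{R}}
\newcommand{\mlat}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Groups with isomorphic subrack lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger, Shareshian and Welker asked whether two finite groups can have isomorphic subrack lattices without being isomorphic as racks. We show that they can, both among centerless groups and among $p$-groups. One lattice can be shared by $n^{c\log n}$ centerless two-generator groups of order $n$, which is best possible up to the constant $c$.
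\end{abstract}

\maketitle

\section{Introduction}

Throughout, ``group'' means finite group. A group $G$ is a \emph{rack} under the operation $x\act y=xyx^{-1}$. A \emph{subrack} is a subset (possibly empty) closed under $\act$, and a \emph{rack isomorphism} is a bijection preserving $\act$. Ordering the subracks by inclusion gives the \emph{subrack lattice} $\rlat(G)$.

The permutations $y\mapsto x\act y$ form the inner automorphism group, so the rack of $G$ determines $G/Z(G)$. In particular, centerless groups are isomorphic as racks only if they are isomorphic as groups. The lattice $\rlat(G)$ does not record the operation, but it still carries a good deal of structure:

\begin{thm}
\emph{(Heckenberger, Shareshian and Welker \cite{HSW})} The isomorphism type of $\rlat(G)$ determines whether $G$ is abelian, nilpotent, supersolvable, solvable, or simple.
\end{thm}

Later work recovered numerical invariants as well:

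\begin{thm}
\emph{(Kayacan \cite{Kay1,Kay2})} The isomorphism type of $\rlat(G)$ determines the class of a nilpotent group $G$, and the derived length of a solvable group $G$.
\end{thm}

The topology of subrack lattices has also been studied; see \cite{HSW,SF}. The two theorems above leave open the possibility that nothing at all is lost in passing from the rack to its lattice.

\begin{question}
\emph{\label{que:HSW}(Heckenberger, Shareshian and Welker \cite{HSW})} Are there two groups that have isomorphic subrack lattices, but are not isomorphic as racks?
\end{question}

We show that there are.

\begin{thm}
\label{thm:Small}There are two non-isomorphic centerless groups of order $273$ with isomorphic subrack lattices.
\end{thm}

These are Frobenius groups with abelian kernel and complement of prime order, and Theorem \ref{thm:Abelian} decides exactly when two such groups have isomorphic subrack lattices. With a non-abelian kernel, much more can be lost.

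\begin{thm}
\label{thm:Many}There is a constant $c>0$ with the following property. For infinitely many $n$, there are at least $n^{c\log n}$ centerless two-generator groups of order $n$ that are pairwise non-isomorphic, but have isomorphic subrack lattices. They can be chosen to have pairwise non-isomorphic Sylow $p$-subgroups for some prime $p$.
\end{thm}

\begin{note}
Lubotzky \cite{Lub} proved that there are at most $n^{Cd\log n}$ groups of order $n$ with $d$ generators, where $C$ is an absolute constant. Theorem \ref{thm:Many} is therefore optimal apart from the value of $c$.
\end{note}

The same construction shows that the subrack lattice of a centerless group determines neither its exponent nor its subgroup lattice (Corollary \ref{cor:Exponent}). Finally, the answer to Question \ref{que:HSW} remains positive for nilpotent groups.

\begin{thm}
\label{thm:pGroups}Let $k\geq5$, and let $p>2k$ be a prime. There are more than $p^{k-5}$ groups of order $p^{2k+1}$ that have isomorphic subrack lattices, but pairwise non-isomorphic central quotients.
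\end{thm}

All three theorems come from one procedure for extending a rack isomorphism across a normal subgroup of prime index. We give the procedure in Section \ref{sec:Extending}, and apply it in the three sections that follow.

\section{\label{sec:Extending}Extending from a normal subgroup}

We will use the description of subracks by conjugacy classes, as in \cite{HSW}.

\begin{lem}
\label{lem:Classes}A subrack $Q$ of $G$ is a union of conjugacy classes of $\langle Q\rangle$. Conversely, every union of conjugacy classes of a subgroup of $G$ is a subrack.
\end{lem}

\begin{proof}
Conjugation by an element of $Q$ maps the finite set $Q$ injectively into itself, hence onto itself. So $\langle Q\rangle$ normalizes $Q$. The converse is clear.
\end{proof}

Let $G=N\rtimes\langle t\rangle$, where $t$ has prime order $r$. Write $\mlat(G)$ for the lattice of normal subgroups of $G$ that lie in $N$. We call the decomposition \emph{uniform} if every $y\in Nt$ satisfies the following:

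\begin{enumerate}
\item[(U1)] $y$ has order $r$.
\item[(U2)] Each subgroup of $N$ normalized by $y$ belongs to $\mlat(G)$.
\item[(U3)] $\{m\act y:m\in M\}=[M,G]\,y$ for each $M\in\mlat(G)$.
\end{enumerate}

\begin{example}
\label{exa:Frobenius}Suppose that $N\neq1$ and $C_{N}(t)=1$, so that $G$ is a Frobenius group, and in particular is centerless. Suppose also that every $t$-invariant subgroup of $N$ is normal in $N$.

The $|N|$ conjugates of $t$ fill out $Nt$, which gives (U1) and (U2). For $M\in\mlat(G)$ and $y\in Nt$, the $|M|$ distinct conjugates $m\act y$ fill out $My$. Hence $[M,G]=M$, and (U3) holds.
\end{example}

In a uniform group there are few subgroups outside $N$, and their conjugacy classes are easy to describe. Thus we can match up the subracks of two uniform groups while ignoring most of their multiplication.

\begin{prop}
\label{pro:Extension}Let $G=N\rtimes\langle t\rangle$ and $G^{*}=N^{*}\rtimes\langle t^{*}\rangle$ be uniform, with the same $r$. Suppose that $\theta,\psi:N\rightarrow N^{*}$ are bijections such that
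\begin{enumerate}
\item $\theta$ is a rack isomorphism;
\item $\theta\bigl((xt)\act z\bigr)=\bigl(\psi(x)t^{*}\bigr)\act\theta(z)$ for all $x,z\in N$;
\item $M\mapsto\theta(M)$ is a bijection $\mlat(G)\rightarrow\mlat(G^{*})$, and for all $M\in\mlat(G)$ and $x\in N$ we have
\[
\theta([M,G])=[\theta(M),G^{*}]\quad\mbox{and}\quad\psi(Mx)=\theta(M)\psi(x).
\]
\end{enumerate}
Then $\rlat(G)\cong\rlat(G^{*})$.
\end{prop}

\begin{proof}
For $1\leq j<r$, the map $y\mapsto y^{j}$ is injective on $Nt$ by (U1), so is a bijection $Nt\rightarrow Nt^{j}$. The same holds in $G^{*}$. We may therefore define a bijection $\phi:G\rightarrow G^{*}$ by
\[
\phi(x)=\theta(x),\qquad\phi\bigl((xt)^{j}\bigr)=\bigl(\psi(x)t^{*}\bigr)^{j}\qquad(x\in N,\ 1\leq j<r).
\]
The hypotheses also hold for $\theta^{-1}$ and $\psi^{-1}$, so it is enough to show that $\phi(Q)$ is a subrack whenever $Q$ is. If $Q\subseteq N$, this follows from (1).

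Otherwise $S=\langle Q\rangle$ maps onto $G/N$, and so contains some $y\in Nt$. By (U2), the subgroup $M=S\cap N$ belongs to $\mlat(G)$, and $S=M\langle y\rangle$. Put
\[
M^{*}=\theta(M),\qquad y^{*}=\phi(y),\qquad S^{*}=M^{*}\langle y^{*}\rangle.
\]
By (3) we have $\phi(My)=M^{*}y^{*}$. Taking $j$th powers maps $My$ bijectively onto $My^{j}$, and likewise in $G^{*}$, so $\phi(S)=S^{*}$. We check that $\phi$ takes each conjugacy class of $S$ to a conjugacy class of $S^{*}$.

The classes in $M$ are the orbits of the group generated by conjugation by $y$ and by the elements of $M$. By (1) and (2), $\theta$ transports these permutations to conjugation by $y^{*}$ and by the elements of $M^{*}$.

If $z\in My$, then $S=M\langle z\rangle$, so by (U3) the class of $z$ is $[M,G]z$. By (3) its image is $[M^{*},G^{*}]\phi(z)$, which is the class of $\phi(z)$ in $S^{*}$.

The classes in $My^{j}$ are obtained by taking $j$th powers of the classes in $My$, and $\phi$ respects these powers by definition.

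Lemma \ref{lem:Classes} now shows that $\phi(Q)$ is a subrack.
\end{proof}

\begin{note}
The map $\phi$ need not preserve the subgroups of $N$. It is also not in general a rack isomorphism, since it preserves the classes outside $N$ only as sets.
\end{note}

\section{Twisting an abelian kernel}

Rottlaender \cite{Rot} found non-isomorphic groups with isomorphic subgroup lattices by changing the eigenvalues of an automorphism of an abelian group. Proposition \ref{pro:Extension} makes the same kind of change available for subrack lattices. In this section, $G=N\rtimes\langle t\rangle$ and $G^{*}=N^{*}\rtimes\langle t^{*}\rangle$ are Frobenius groups with abelian kernels, and with complements of prime orders $r$ and $r^{*}$. Both are uniform, by Example \ref{exa:Frobenius}.

\begin{lem}
\label{lem:Twist}If $N=N^{*}$, $r=r^{*}$ and $\mlat(G)=\mlat(G^{*})$, then $\rlat(G)\cong\rlat(G^{*})$.
\end{lem}

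\begin{proof}
Partition the non-identity elements of $N$ according to the smallest member of $\mlat(G)$ that contains them. Both $\langle t\rangle$ and $\langle t^{*}\rangle$ act freely on each block. So each block has a permutation $\theta$ with $\theta(t\act z)=t^{*}\act\theta(z)$. Put these together, set $\theta(1)=1$, and let $\psi$ be the identity.

As $N$ is abelian, conditions (1) and (2) of Proposition \ref{pro:Extension} hold. Condition (3) holds because $\theta$ maps each member of $\mlat(G)$ onto itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Small}]
Let $N=\ZZ/7\times\ZZ/13$, and let $t$ and $t^{*}$ act as multiplication by $(2,3)$ and $(2,9)$, respectively. Both automorphisms have order $3$ and are fixed-point-free. Since $N$ is cyclic, all its subgroups are invariant, and Lemma \ref{lem:Twist} applies.

An isomorphism $G\rightarrow G^{*}$ would preserve the normal Hall subgroup $N$, so would make $\langle(2,3)\rangle$ conjugate to $\langle(2,9)\rangle$ in $\operatorname{Aut}(N)$. But these are distinct subgroups of an abelian group.
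\end{proof}

We can say precisely what the lattice sees in these groups. Let $\zeta$ be a primitive complex $r$th root of unity, and let $\OO=\ZZ[\zeta]$. Since $t$ is fixed-point-free, $1+t+\dots+t^{r-1}$ annihilates $N$. Thus $N$ is an $\OO$-module, with submodule lattice $\mlat(G)$. It is the direct sum of its nonzero $\pp$-primary parts $N_{\pp}$, for prime ideals $\pp$ of $\OO$. We call these the \emph{components} of $N$.

\begin{thm}
\label{thm:Abelian}We have $\rlat(G)\cong\rlat(G^{*})$ if and only if $r=r^{*}$ and the components of $N$ can be paired with those of $N^{*}$ so that paired components are isomorphic as abelian groups.
\end{thm}

\begin{proof}
Since $|N|\equiv1\pmod r$, each prime $p$ dividing $|N|$ is unramified in $\OO$. If $\pp$ lies over $p$, then $N_{\pp}\cong\bigoplus_{i}\OO/\pp^{\lambda_{i}}$ for some partition $\lambda$. Its additive group is $\bigoplus_{i}(\ZZ/p^{\lambda_{i}})^{e}$, where $e$ is the order of $p$ modulo $r$.

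Suppose first that $r=r^{*}$ and that the components are paired as stated. Paired components then have the same $p$ and $\lambda$. The primes over $p$ are Galois conjugate, so we can identify each pair in such a way that $t^{*}$ acts on it as some generator of $\langle t\rangle$. A submodule is the sum of its intersections with the components. Hence $\mlat(G)=\mlat(G^{*})$, and Lemma \ref{lem:Twist} applies.

Now suppose that $\rlat(G)\cong\rlat(G^{*})$. The atoms are the singletons, so the isomorphism is induced by a bijection $\phi:G\rightarrow G^{*}$. As $\{x,y\}$ is a subrack exactly when $x$ and $y$ commute, $\phi$ preserves centralizers. An element of $N$ has centralizer of order at least $|N|>r$, while an element $y\notin N$ has centralizer $\langle y\rangle$ of order $r$. So $r=r^{*}$ and $\phi(N)=N^{*}$.

A subrack that contains $t$ and avoids $N$ generates some $M\langle t\rangle$ with $M\in\mlat(G)$, and is a union of cosets $Mt^{j}$. Among these subracks, those with no two distinct commuting elements are exactly the sets $Mt$ for $M\in\mlat(G)$. The same description applies to $\phi(t)$ in $G^{*}$. We obtain a lattice isomorphism $\mlat(G)\cong\mlat(G^{*})$ that preserves cardinalities.

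It remains to recover the components from this data. Two distinct simple submodules are isomorphic if and only if their sum contains a third. Each component is the largest submodule whose simple submodules all lie in one given isomorphism class. The socle series of $N_{\pp}$ can be read from the lattice, and its $j$th term is $\{x\in N_{\pp}:p^{j}x=0\}$. The orders of these terms determine $N_{\pp}$ as an abelian group.
\end{proof}

\section{Varying the commutator map}

We next keep the action of $t$ fixed, and change the kernel. Let $r\geq7$ be a prime, and let $p$ be an odd prime that is a primitive root modulo $r$. Put $d=r-1$. With $\OO=\ZZ[\zeta]$ as before, $K=\OO/p\OO$ is a field of order $p^{d}$. It is the only nontrivial simple module for $\langle\zeta\rangle$ over $\FF_{p}$.

Let $V=K$ and $W=K^{2}$. We call an alternating $\FF_{p}$-bilinear map $\beta:V\times V\rightarrow W$ \emph{admissible} if

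\begin{enumerate}
\item[(A1)] $\beta(\zeta u,\zeta v)=\zeta\beta(u,v)$ for all $u$ and $v$;
\item[(A2)] the values of $\beta$ span $W$ over $\FF_{p}$;
\item[(A3)] $\beta(u,v)\neq0$ whenever $u$ and $v$ are independent over $\FF_{p}$.
\end{enumerate}

\begin{lem}
\label{lem:Admissible}There are at least $\frac{1}{2}p^{d(d-2)}$ admissible maps.
\end{lem}

\begin{proof}
The eigenvalues of $\zeta$ on the exterior square $\bigwedge^{2}V$, taken over $\FF_{p}$, are the $\zeta^{i+j}$ with $1\leq i<j\leq d$. Exactly $d/2$ of them equal $1$. By Maschke's Theorem,
\[
{\textstyle \bigwedge^{2}}V\cong\FF_{p}^{d/2}\oplus K^{m},\qquad m=(d-2)/2\geq2,
\]
where the first summand is the fixed space. The maps satisfying (A1) thus correspond to the $K$-linear maps $K^{m}\rightarrow K^{2}$, of which there are $p^{d(d-2)}$. Choose one uniformly at random.

If (A2) fails, then the image lies in one of the $|K|+1$ lines of $K^{2}$. This has probability at most $(|K|+1)|K|^{-m}<1/4$.

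If $u$ and $v$ are independent, then $u\wedge v$ is not fixed by $\zeta$, since $V$ has no invariant plane. So $u\wedge v$ has nonzero projection to $K^{m}$, and $\beta(u,v)=0$ with probability $p^{-2d}$. This event depends only on the plane spanned by $u$ and $v$, and the number of planes is
\[
\frac{(p^{d}-1)(p^{d}-p)}{(p^{2}-1)(p^{2}-p)}<\frac{p^{2d}}{48}.
\]
Hence (A3) fails with probability less than $1/48$.
\end{proof}

Let $A$ be any $\OO$-module with submodule $W$ and quotient $A/W=V$, and write $\bar{x}$ for the image of $x\in A$ in $V$. For an admissible $\beta$, Baer's formula \cite{Baer}
\[
xy=x+y+\tfrac{1}{2}\beta(\bar{x},\bar{y})
\]
makes $A$ into a group $N(A,\beta)$. The commutator of $x$ and $y$ is $\beta(\bar{x},\bar{y})$, so $W$ is central and is the derived subgroup. Multiplication by $\zeta$ is a fixed-point-free automorphism $t$, and we define
\[
G(A,\beta)=N(A,\beta)\rtimes\langle t\rangle.
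\]
This is a Frobenius group of order $rp^{3d}$.

\begin{lem}
\label{lem:Invariant}The $t$-invariant subgroups of $N(A,\beta)$ are the submodules of $W$ and the whole group. Hence $G(A,\beta)$ is uniform, and has two generators.
\end{lem}

\begin{proof}
An invariant subgroup that is not contained in $W$ maps onto the simple module $V$. It therefore contains all commutators, so contains $W$, and is the whole group. In particular every invariant subgroup is normal, and Example \ref{exa:Frobenius} applies. It also follows that $t$ and any element of $A\setminus W$ generate $G(A,\beta)$.
\end{proof}

\begin{prop}
\label{pro:Independent}Up to isomorphism, $\rlat(G(A,\beta))$ depends on neither $A$ nor $\beta$.
\end{prop}

\begin{proof}
As $\langle\zeta\rangle$ acts freely on $V\setminus\{0\}$, there is a set-theoretic section $s:V\rightarrow A$ with $s(0)=0$ and $s(\zeta v)=\zeta s(v)$. Identify $s(v)+w$ with $(v,w)\in V\times W$. In these coordinates,
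\[
(u,w')\act(v,w)=(v,w+\beta(u,v)),\qquad t\act(v,w)=(\zeta v,\zeta w),
\]
and multiplication by an element of $W$ translates the second coordinate. Do the same for a second pair $(A^{*},\beta^{*})$.

For $v\neq0$, the linear maps $\beta(\cdot,v)$ and $\beta^{*}(\cdot,v)$ both have kernel $\FF_{p}v$, by (A3). So there is an $\FF_{p}$-linear automorphism $T_{v}$ of $W$ with
\begin{equation}
T_{v}\,\beta(u,v)=\beta^{*}(u,v)\quad\mbox{for all }u\in V.\label{eq:Tv}
\end{equation}
Choose $T_{v}$ for one $v$ in each nonzero orbit of $\langle\zeta\rangle$, and put $T_{\zeta^{i}v}=\zeta^{i}T_{v}\zeta^{-i}$. Let $T_{0}$ be the identity. By (A1), equation (\ref{eq:Tv}) now holds for every $v$.

Define $\theta(v,w)=(v,T_{v}w)$ and $\psi(v,w)=(v,w)$. Then $\theta$ is a rack isomorphism by (\ref{eq:Tv}), and it commutes with multiplication by $\zeta$. The elements $\theta(x)$ and $\psi(x)$ have the same first coordinate, so induce the same inner automorphism of $N(A^{*},\beta^{*})$. This gives conditions (1) and (2) of Proposition \ref{pro:Extension}. Since $\theta$ is the identity on $W$, condition (3) follows from Lemma \ref{lem:Invariant}.
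\end{proof}

\begin{cor}
\label{cor:Exponent}There are two centerless groups of order $7\cdot3^{18}$ that have isomorphic subrack lattices, but different exponents and non-isomorphic subgroup lattices.
\end{cor}

\begin{proof}
Take $p=3$, $r=7$ and any admissible $\beta$. Let $A=V\oplus W$, and let $A^{*}=\OO/p^{2}\OO\oplus K$, with $W$ embedded as $p\OO/p^{2}\OO\oplus K$. Powers in Baer's formula agree with additive multiples. So every non-identity element of $G(A,\beta)$ has prime order, while $G(A^{*},\beta)$ has an element of order $9$. In particular, only the second group has a subgroup whose subgroup lattice is a three-element chain.
\end{proof}

\subsection{Counting the groups}

Fix $A=V\oplus W$, and write $N_{\beta}$ for $N(A,\beta)$. As in Higman's enumeration of $p$-groups \cite{Hig}, we compare the number of commutator maps with the number of changes of basis. The whole of $\GL(V)$ is too large for this purpose, and we use the automorphism $t$ to cut it down.

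\begin{lem}
\label{lem:Fibers}For each admissible $\beta$, fewer than $dp^{5d}$ admissible maps $\beta^{*}$ have $N_{\beta^{*}}\cong N_{\beta}$.
\end{lem}

\begin{proof}
An isomorphism $N_{\beta^{*}}\rightarrow N_{\beta}$ preserves the derived subgroup $W$. It thus induces $\FF_{p}$-linear maps $g\in\GL(V)$ and $h\in\GL(W)$ with
\begin{equation}
\beta(gu,gv)=h\beta^{*}(u,v).\label{eq:gh}
\end{equation}
Let $\Gamma$ be the group of all $\gamma\in\GL(V)$ such that $\beta\circ(\gamma\times\gamma)=\eta\circ\beta$ for some $\eta\in\GL(W)$. By (A1) for $\beta$ and $\beta^{*}$, both $\zeta$ and $g\zeta g^{-1}$ lie in $\Gamma$.

Since $r\nmid p^{i}-1$ for $0<i<d$, the cyclic group $K^{\times}$ contains a Sylow $r$-subgroup of $\GL(V)$. Hence $\Gamma$ has cyclic Sylow $r$-subgroups, and its subgroups of order $r$ are conjugate. Multiplying $g$ on the left by an element of $\Gamma$, and adjusting $h$, we may assume that $g$ normalizes $\langle\zeta\rangle$. Then $g$ is $K$-semilinear, which leaves at most $d(p^{d}-1)$ possibilities.

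Two admissible maps $\beta^{*}$ satisfying (\ref{eq:gh}) with the same $g$ differ by an element of $\GL(W)$. By (A1) and (A2) this element commutes with $\zeta$, so it lies in $\GL_{2}(K)$, a group of order less than $p^{4d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Many}]
By Lemmas \ref{lem:Admissible} and \ref{lem:Fibers}, the $N_{\beta}$ fall into at least
\[
\frac{p^{d(d-2)}}{2dp^{5d}}\geq p^{d^{2}-8d}
\]
isomorphism classes. They are the Sylow $p$-subgroups of the centerless two-generator groups $G(A,\beta)$, whose subrack lattices are isomorphic by Proposition \ref{pro:Independent}. These groups have order $n=(d+1)p^{3d}$, so for fixed $p$ and $d\rightarrow\infty$ we have
\[
p^{d^{2}-8d}=n^{(1/9-o(1))\log_{p}n}.
\]
Heath-Brown \cite{HB} proved that every prime, with at most two exceptions, is a primitive root modulo infinitely many primes. So there is a $p\in\{3,5,7\}$ for which $r$ can be taken arbitrarily large.
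\end{proof}

\section{Building $p$-groups}

An automorphism of order $p$ of a nontrivial $p$-group always has nontrivial fixed points, so Example \ref{exa:Frobenius} is no longer available. Instead we arrange for $\mlat(G)$ to be a chain. Our groups will be metabelian of maximal class, a family studied by Blackburn \cite{Bla} and Miech \cite{Mie}. We construct the ones we need directly.

Fix $k\geq5$ and a prime $p>2k$, and let $R=\FF_{p}[X]/(X^{2k})$. Write $m_{0}$ for the constant term of $m\in R$. For $u\in1+XR$, put
\[
a=1+X,\qquad f=uX^{k},\qquad b_{u}=1+f.
\]
Both $a$ and $b_{u}$ have order $p$, and $f^{2}=0$. The affine maps
\[
z\mapsto b_{u}^{m_{0}}z+m\qquad(m\in R)
\]
form a group $N$, whose underlying set we identify with $R$. It is normalized by $t:z\mapsto az$, and direct computation gives
\begin{equation}
m\act l=l+f(m_{0}l-l_{0}m),\qquad t\act l=al\qquad(m,l\in R).\label{eq:Conj}
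\end{equation}
Let $G_{u}=N\rtimes\langle t\rangle$, a group of order $p^{2k+1}$. For $0\leq i\leq2k$, the set $N_{i}=X^{i}R$ is a normal subgroup of $G_{u}$, and its cosets in $N$ are the additive cosets $m+X^{i}R$.

\begin{lem}
\label{lem:Chain}$G_{u}$ is uniform, and $\mlat(G_{u})=\{N_{0},\dots,N_{2k}\}$. Moreover, $[N_{i},G_{u}]=N_{i+1}$ for $i<2k$, and $Z(G_{u})=N_{2k-1}$.
\end{lem}

\begin{proof}
An element $y\in Nt$ has the form $z\mapsto cz+m$ with $c\in1+XR$. Its $p$th power is translation by $(1+c+\dots+c^{p-1})m=(c-1)^{p-1}m$, which is zero since $p-1\geq2k$. This gives (U1).

By (\ref{eq:Conj}), $G_{u}$ centralizes each factor $N_{i}/N_{i+1}$, and
\[
y\act l\equiv l+Xl\pmod{X^{i+2}}\qquad\mbox{for }l\in N_{i}.
\]
So if $l\in N_{i}\setminus N_{i+1}$ with $i\leq2k-2$, then the commutator of $y$ and $l$ lies in $N_{i+1}\setminus N_{i+2}$. The factors have order $p$, so every subgroup of $N$ normalized by $y$ is one of the $N_{i}$. This gives (U2). It also shows that $C_{N}(y)=N_{2k-1}$, and hence that $Z(G_{u})=N_{2k-1}$.

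For $i<2k$, the conjugates of $y$ under $N_{i}$ lie in $N_{i+1}y$, and there are $|N_{i}|/p=|N_{i+1}|$ of them. Thus $[N_{i},G_{u}]=N_{i+1}$, and (U3) holds.
\end{proof}

\begin{prop}
\label{pro:pIso}$\rlat(G_{1})\cong\rlat(G_{u})$ for every $u\in1+XR$.
\end{prop}

\begin{proof}
Let $U_{i}=1+X^{i}R$ for $i\geq1$. The group $U_{1}$ is elementary abelian and $a\notin U_{k}$, so we can write $R^{\times}=B\times U_{k}$ with $a\in B$. Let $\alpha$ be the automorphism of $R^{\times}$ that is the identity on $B$, and satisfies
\[
\alpha(1+w)=1+uw\qquad\mbox{for }w\in X^{k}R.
\]
Then $\alpha(x)\in xU_{k}$ for every unit $x$, and $\alpha(U_{i})=U_{i}$ for every $i$.

For $i<2k$ and units $x,x'$, we have $X^{i}x=X^{i}x'$ exactly when $x/x'\in U_{2k-i}$. So there is a well-defined bijection $\theta:R\rightarrow R$ given by
\[
\theta(0)=0,\qquad\theta(X^{i}x)=X^{i}\alpha(x)\quad(x\in R^{\times}).
\]
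For all $m\in R$ and $x\in R^{\times}$, it satisfies
\begin{equation}
\theta(xm)=\alpha(x)\theta(m)\quad\mbox{and}\quad\theta(m)\equiv m\pmod{X^{k}}.\label{eq:Theta}
\end{equation}
We apply Proposition \ref{pro:Extension} with $\psi=\theta$.

For $m,l\in R$ we can write $m_{0}l-l_{0}m=ql$ with $q\in R$, since either $l_{0}=0$ or $l$ is a unit. In $G_{1}$ we then have $m\act l=(1+X^{k}q)l$. Using (\ref{eq:Theta}) and $X^{2k}=0$,
\begin{eqnarray*}
\theta(m\act l) & = & (1+uX^{k}q)\,\theta(l)\;=\;\theta(l)+uX^{k}(m_{0}l-l_{0}m)\\
 & = & \theta(l)+uX^{k}\bigl(\theta(m)_{0}\,\theta(l)-\theta(l)_{0}\,\theta(m)\bigr).
\end{eqnarray*}
The last expression is $\theta(m)\act\theta(l)$ in $G_{u}$, which proves (1). As $\alpha(a)=a$, we have $\theta(al)=a\theta(l)$, and (2) follows.

Clearly $\theta(X^{i}R)=X^{i}R$. If $m\in X^{j}R^{\times}$ with $j<i$, then $m+X^{i}R=U_{i-j}m$, whose image is $U_{i-j}\theta(m)=\theta(m)+X^{i}R$. Together with Lemma \ref{lem:Chain}, this proves (3).
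\end{proof}

It remains to tell the central quotients apart.

\begin{proof}[Proof of Theorem \ref{thm:pGroups}]
Let $\bar{R}=R/X^{2k-2}R$, and let $E_{u}$ be the image of $\langle a,b_{u}\rangle$ in $\bar{R}^{\times}$, a group of order $p^{2}$. By Lemma \ref{lem:Chain}, the derived subgroup of $G_{u}/Z(G_{u})$ is $XR/X^{2k-1}R$. This is a free $\bar{R}$-module of rank one, on which $G_{u}$ acts through multiplication by $E_{u}$. Since $a$ generates $\bar{R}$ as a ring, the ring of endomorphisms generated by this action is $\bar{R}$ itself.

An isomorphism $G_{u}/Z(G_{u})\rightarrow G_{v}/Z(G_{v})$ therefore induces a ring automorphism $\sigma$ of $\bar{R}$ with $\sigma(E_{u})=E_{v}$. Now $\sigma$ is determined by the element $\sigma^{-1}(a)$ of $E_{u}$. This element generates $\bar{R}$, so it is not a power of $b_{u}$. For a given $u$, there are thus at most $p(p-1)$ possibilities for $E_{v}$.

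The only element of $E_{v}$ congruent to $1+X^{k}$ modulo $X^{k+1}$ is the image of $b_{v}$. So $E_{v}$ determines $v$ modulo $X^{k-2}$, and there are $p^{k-3}$ different groups $E_{v}$. The central quotients hence fall into at least
\[
\frac{p^{k-3}}{p(p-1)}>p^{k-5}
\]
isomorphism classes. Proposition \ref{pro:pIso} completes the proof.
\end{proof}

\begin{note}
Taking $k=5$ gives, for every prime $p\geq11$, two groups of order $p^{11}$ as asked for in Question \ref{que:HSW}. The construction does not reach $p$-groups with $p\leq7$.
\end{note}

\end{document}
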